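\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{redthm}[thm]{Reduction Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{NB}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\sym}{\mathcal{S}}
\newcommand{\bs}{\bar\sigma}

\begin{document}

\title[Parallel spinors with torsion on a $G_2$ solvmanifold]
{Parallel spinors with torsion on a $\boldsymbol{G_2}$ solvmanifold:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C27, 53C29}

\begin{abstract}
Agricola, Chiossi and Fino found a solvmanifold with holonomy $G_2$ on which a
family of connections with skew torsion, and six further such connections, admit
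parallel spinors. We prove their classification by hand. Three commuting involutions
split the spin module into four planes, and in all four the problem is the same small
linear system. Solving it once gives every solution, and its right-hand side gives
the Fern\'andez--Gray types. We also show that the classification remains valid for
non-invariant spinor fields when the connection is left-invariant.
\end{abstract}

\maketitle

\section{Introduction}\noindent
A real spinor field of constant non-zero length on a Riemannian $7$-manifold defines
a $G_2$ structure. The structure is parallel when the spinor is parallel for the
Levi-Civita connection. A larger class, important in string theory, is obtained by
allowing connections with skew-symmetric torsion; see \cite{FI} and the surveys
\cite{Ag,FF}. This leads to the following problem.
\smallbreak

\textbf{Question.} \emph{Given a metric with holonomy $G_2$, which $3$-forms $T$ and
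spinors $\psi\neq0$ satisfy
\[
\nabla^T_X\psi\ :=\ \nabla_X\psi+(X\hook T)\cdot\psi\ =\ 0
\]
for all $X$, where $\nabla$ is the Levi-Civita connection?}
\smallbreak

On a compact manifold a closed $T$ has to vanish \cite{AF}. Agricola, Chiossi and
Fino \cite{ACF} examined six non-compact metrics with holonomy in $G_2$, which come
from \cite{GLPS,CF}, and let $T$ range over an $11$-dimensional space $\Lambda^3_{11}$.
Their main result, \cite[Theorem 4.1]{ACF}, concerns the one metric for which they
found real solutions with $T\neq0$. It says that the solutions form a family
through the Levi-Civita connection, parametrised by a projective line, together
with six isolated points, and it determines the types of the $G_2$ structures.

The proof in \cite{ACF} uses explicit $8\times8$ matrices to reduce the spinor to four
block forms, and then reports the outcome of solving the equations in each case. The
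types come from a second calculation, based on the differentials and
codifferentials of eleven $3$-forms. The theorem is restated in \cite{Ag}, and we know
of no other proof.

Here we reprove it (Theorem \ref{main}) with one calculation, carried out in
full. The starting point is that $\Lambda^3_{11}$ is the centraliser, among $3$-forms,
of three commuting involutions of the spin module. Their joint eigenspaces are four
complex lines, and the equation can be studied in each line separately (Reduction
Theorem \ref{red}). A real line of spinors in one of them is described by a sign
vector $\sigma$ and a unit complex number $w$. We show that it is parallel for some
$T\in\Lambda^3_{11}$ exactly when
\[
\sigma=(1,1,1)\qquad\text{or}\qquad w=\pm i .
\]
The first alternative is the family. The second, for the three other sign vectors,
gives the $3\cdot2$ isolated solutions. One formula covers all the torsion forms, and
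one $2\times2$ matrix covers all the types.

We take only the problem and its notation from \cite{ACF}. Diagonalising commuting
Clifford products is a standard device, familiar from the projection conditions of
supergravity. Reading the type from the endomorphism $A$ in
$\nabla_X\psi=A(X)\cdot\psi$ is the method of Agricola, Chiossi, Friedrich and
H\"oll \cite{ACFH}. As in \cite{ACF}, spinors are at first taken to have constant
components. Section \ref{nonconst} examines this convention.

\section{General set-up}

\subsection{The solvmanifold and its Levi-Civita connection}
Fix $m>0$. Let $(S,g)$ be the simply connected Lie group with left-invariant
orthonormal frame $e_1,\dots,e_7$ and non-zero brackets
\begin{gather*}
[e_a,e_7]=-\tfrac35m\,e_a\quad(a=1,2,5),\qquad [e_a,e_7]=-\tfrac65m\,e_a\quad(a=3,4,6),\\
[e_1,e_5]=\tfrac25m\,e_3,\qquad [e_2,e_5]=\tfrac25m\,e_4,\qquad [e_1,e_2]=\tfrac25m\,e_6 .
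\end{gather*}
This is example (2) of \cite{ACF}. The metric under study is $\tilde g=e^{2f}g$, where
$df=me_7$. From now on $e_a$ stands for the $\tilde g$-unit field $e^{-f}e_a$, and
vectors are identified with covectors by $\tilde g$. Put
\[
\kappa=\tfrac15me^{-f},\qquad (x_1,x_2,x_3)=(e_1,e_2,e_5),\qquad (y_1,y_2,y_3)=(e_4,-e_3,e_6).
\]
\emph{Throughout, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$}, and sums run over the
three such permutations. Juxtaposition of distinct frame vectors denotes both their
exterior and their Clifford product. The non-zero brackets of the new frame are
\[
[x_k,x_l]=2\kappa y_j,\qquad [x_j,e_7]=2\kappa x_j,\qquad [y_j,e_7]=-\kappa y_j .
\]
Let the $2$-form $uv$ act on vectors by $u\mapsto v$, $v\mapsto -u$, and define $B_X$,
linear in $X$, by
\begin{equation}\label{B}
B_{x_j}=2x_je_7-x_ky_l-y_kx_l,\qquad B_{y_j}=x_kx_l-y_je_7,\qquad B_{e_7}=0 .
\end{equation}
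For frame vectors $X,Y$, the expression $-\kappa(B_XY-B_YX)$ reproduces the brackets
above. Since $B_X$ is skew, the Levi-Civita connection of $\tilde g$ is therefore
$\nabla_XY=-\kappa B_XY$.

\subsection{Spinors and the torsion Ansatz}
The forms $\omega=\sum x_jy_j$ and
$\eta^++i\eta^-=(x_1+iy_1)\wedge(x_2+iy_2)\wedge(x_3+iy_3)$ satisfy
\[
\eta^+=x_{123}-\sum x_jy_ky_l,\qquad \eta^-=\sum y_jx_kx_l-y_{123},
\]
where $x_{123}=e_{125}$ and $y_{123}=e_{346}$. The space $\Lambda^3_{11}$ is spanned by
the eleven monomials of $\eta^+$, $\eta^-$ and $\omega\wedge e_7$. We allow functions as
coefficients.

The frame identifies spinor fields with maps from $S$ to $\Delta=\R^8$, and a spinor is
called \emph{constant} if this map is. Frame vectors act on $\Delta$ as anticommuting
skew operators of square $-1$. To name spinors by their coordinates we use the
representation chosen in \cite{ACF}:
\begin{align*}
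e_1&=E_{18}+E_{27}-E_{36}-E_{45}, & e_2&=-E_{17}+E_{28}+E_{35}-E_{46},\\
e_3&=-E_{16}+E_{25}-E_{38}+E_{47}, & e_4&=-E_{15}-E_{26}-E_{37}-E_{48},\\
e_5&=-E_{13}-E_{24}+E_{57}+E_{68}, & e_6&=E_{14}-E_{23}-E_{58}+E_{67},\\
e_7&=E_{12}-E_{34}-E_{56}+E_{78}.
\end{align*}
Here $E_{ab}$ sends the $a$-th basis vector to the $b$-th, the $b$-th to minus the $a$-th,
and the others to zero. The operators
\[
P_j=x_jy_je_7,\qquad Q=x_1x_2x_3
\]
are commuting symmetric involutions, and all four fix
$\Psi=(0,0,0,0,1,1,-1,1)$. The product $P_1P_2P_3=e_1\cdots e_7$ acts as a scalar,
so it is the identity. Apart from naming spinors, we shall not use the matrices again.

Write $T=\frac\kappa2H$. The spin lift of the endomorphism $uv$ is $\frac12uv$, so
\begin{equation}\label{conn}
\nabla^T_X\psi\ =\ X(\psi)+\tfrac\kappa2\,(X\hook H-B_X)\,\psi .
\end{equation}
A constant spinor is thus $\nabla^T$-parallel if and only if
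\begin{equation}\label{alg}
(X\hook H)\,\psi\ =\ B_X\,\psi\qquad\text{for every frame vector }X .
\end{equation}

\subsection{Types of $G_2$ structures}\label{types}
A spinor field $\psi$ of constant non-zero length defines the $G_2$ structure
$\varphi_\psi(X,Y,Z)=\langle XYZ\psi,\psi\rangle/|\psi|^2$, for $X,Y,Z$ mutually
orthogonal. Since $X\mapsto X\psi$ is an isomorphism onto $\psi^\perp$, there is a unique
endomorphism $A$ with $\nabla_X\psi=A(X)\psi$. The Fern\'andez--Gray components
\cite{FG} of $\varphi_\psi$ vanish exactly when the corresponding components of $A$ in
\[
\operatorname{End}(\R^7)\ =\ \R\,\mathrm{Id}\,\oplus\,\mathfrak g_2\,\oplus\,\sym^2_0\R^7\,\oplus\,
\{X\hook\varphi_\psi : X\in\R^7\}
\]
do \cite[Lemma 4.5]{ACFH}. Indeed, $A\mapsto\nabla\varphi_\psi$ is linear, injective and
$G_2$-equivariant, and the four summands are inequivalent. The \emph{type} of
$\varphi_\psi$ is the sum of the modules in which $A$ has a non-zero component.

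\section{Reduction to four complex lines}\noindent
The Clifford relations give the following rule:
\begin{equation}\label{rule}
\begin{gathered}
x_j\text{ and }y_j\text{ commute with }P_j\text{ and anticommute with }P_k,\,P_l;\\
e_7\text{ commutes with every }P_j\text{ and anticommutes with }Q .
\end{gathered}
\end{equation}
In particular, a monomial of degree three commutes with all the $P_j$ exactly when it
lies in $\Lambda^3_{11}$. For each of the four vectors $\sigma\in\{\pm1\}^3$ with
$\sigma_1\sigma_2\sigma_3=1$, let
\[
\Delta_\sigma=\{\psi\in\Delta : P_j\psi=\sigma_j\psi\ \text{ for }j=1,2,3\}.
\]
Then $\Delta$ is the orthogonal sum of the $\Delta_\sigma$. By \eqref{rule} the $x_j$
permute these spaces transitively, so each is a plane.

\begin{redthm}\label{red}
Let $H\in\Lambda^3_{11}$ and let $X$ be a frame vector. If $X\hook H-B_X$ annihilates
$\psi\in\Delta$, then it annihilates each component $\psi_\sigma\in\Delta_\sigma$ of $\psi$.
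\end{redthm}

\begin{proof}
For $X=x_j$ or $y_j$, the form $X\hook H-B_X$ is a combination of
\[
x_je_7,\quad y_je_7,\quad x_kx_l,\quad x_ky_l,\quad y_kx_l,\quad y_ky_l .
\]
By \eqref{rule}, each of these commutes with $P_j$ and anticommutes with $P_k$ and $P_l$.
For $X=e_7$ it is a combination of the $x_jy_j$, which commute with all three
involutions. In either case distinct planes are mapped into distinct planes.
\end{proof}

We make $\Delta_\sigma$ a complex line by setting $i\psi:=e_7\psi$. By \eqref{rule}, $Q$ is
an antilinear isometry of this line. So every non-zero $\psi\in\Delta_\sigma$ has a
\emph{phase} $w$, defined by
\[
Q\psi=w\psi,\qquad w=p+iq,\qquad p^2+q^2=1 .
\]
Multiplying $\psi$ by a complex number $c\ne0$ multiplies $w$ by $\bar c/c$. Hence the phase is a
bijection from the real lines in $\Delta_\sigma$ to the unit circle.

Put $z_j=\sigma_jy_j$. On $\Delta_\sigma$ we have $x_jz_je_7=1$, and therefore
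\begin{equation}\label{z}
x_jz_j\psi=-i\psi,\qquad z_j\psi=x_j(i\psi).
\end{equation}

\begin{lem}\label{table}
Let $\psi\in\Delta_\sigma$ have phase $w$. Then $\beta\psi=x_j(c\psi)$ for the following
$2$-forms $\beta$ and complex numbers $c$:
\[
\begin{array}{c|cccccc}
\beta & x_je_7 & z_je_7 & x_kx_l & x_kz_l & z_kx_l & z_kz_l\\ \hline
c & i & -1 & -w & iw & iw & w
\end{array}
\]
Moreover,
\begin{equation}\label{phi}
\varphi_\psi\ =\ \sum x_jz_je_7+\operatorname{Re}\big[\bar w\,(x_1+iz_1)\wedge(x_2+iz_2)\wedge(x_3+iz_3)\big].
\end{equation}
\end{lem}

\begin{proof}
The first entry is the definition of $i$, and the third follows from $x_kx_l=-x_jQ$.
By \eqref{z}, changing a letter $x$ of such a monomial into the corresponding $z$
amounts to replacing $\psi$ by $i\psi$. Since $Q(i\psi)=-iw\psi$, this gives the other entries.

In the same way, changing $t$ letters of $Q$ gives an operator sending $\psi$ to
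$(-i)^tw\psi$, so the coefficient of that monomial in $\varphi_\psi$ is
$\operatorname{Re}(i^t\bar w)$. The coefficient of $x_jz_je_7$ is $1$. Monomials outside
$\Lambda^3_{11}$ send $\psi$ to another plane and have coefficient zero.
\end{proof}

\section{The family and the isolated solutions}\noindent
For real $(r,s)\neq(0,0)$ put $\lambda=\frac{r^2-s^2}{2(r^2+s^2)}$,
$\mu=\frac{(r-s)^2}{r^2+s^2}$ and
\begin{align*}
\psi_{r,s}&=\tfrac{r+s}2\,\Psi+\tfrac{r-s}2\,e_7\Psi=(0,0,0,0,r,s,-r,s),\\
T_{r,s}&=-\tfrac{1}{10}me^{-f}\big[\lambda(\eta^+-6e_{125})+\mu(\eta^-+3e_{346})\big].
\end{align*}
For $j=1,2,3$ and $\eps=\pm1$ put
\begin{align*}
\chi_j^\eps&=\tfrac12\,x_j(1+\eps e_7)\Psi,\\
\Theta_j^\eps&=-\tfrac{1}{10}me^{-f}\Big[\tfrac\eps2(\eta^++4e_{125}+2x_jy_ky_l)
+\tfrac13(\eta^--2y_jx_kx_l-e_{346})-\tfrac{2\eps}3(\omega+x_jy_j)\wedge e_7\Big].
\end{align*}

\begin{thm}[Agricola--Chiossi--Fino]\label{main}
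Up to rescaling $\psi$, the solutions of $\nabla^T\psi=0$ on $(S,\tilde g)$ with
$T\in\Lambda^3_{11}$ and $\psi\neq0$ constant are exactly
\begin{itemize}
\item[a)] the family $(T_{r,s},\psi_{r,s})$;
\item[b)] the six pairs $(\Theta_j^\eps,\chi_j^\eps)$.
\end{itemize}
Each of these connections has only one parallel spinor up to scale. The associated
$G_2$ structure
\begin{itemize}
\item has type $\R\oplus\sym^2_0\R^7\oplus\R^7$ in case {\rm b)}, and in case {\rm a)} when $|r|\neq|s|$;
\item has type $\sym^2_0\R^7\oplus\R^7$ when $r=-s$;
\item is parallel when $r=s$, in which case $T_{r,r}=0$ and $\psi_{r,r}=r\Psi$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose first that $\psi$ lies in a single plane $\Delta_\sigma$ and has phase $w=p+iq$. Write
$\bs=\frac13(\sigma_1+\sigma_2+\sigma_3)$ and
\[
H=a\,x_{123}+b\,z_{123}+\sum\big(a_j\,x_jz_kz_l+b_j\,z_jx_kx_l+h_j\,x_jz_je_7\big).
\]
Then $e_7\hook H=\sum h_jx_jz_j$ and
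\begin{align*}
x_j\hook H&=a\,x_kx_l+a_j\,z_kz_l+b_k\,z_kx_l+b_l\,x_kz_l+h_j\,z_je_7,\\
z_j\hook H&=b\,z_kz_l+b_j\,x_kx_l+a_k\,x_kz_l+a_l\,z_kx_l-h_j\,x_je_7 .
\end{align*}
Lemma \ref{table} applied to \eqref{B} gives
\begin{equation}\label{Bpsi}
B_{x_j}\psi=x_j\big((2i-i(\sigma_k+\sigma_l)w)\psi\big),\qquad
B_{z_j}\psi=x_j\big((1-\sigma_jw)\psi\big).
\end{equation}
By \eqref{z}, equation \eqref{alg} for $X=e_7$ says that $h_1+h_2+h_3=0$. By the lemma,
for $X=x_j$ and $X=z_j$ it says that
\begin{align}
w\,\big[a_j-a+i(b_k+\sigma_k+b_l+\sigma_l)\big]&=h_j+2i,\label{eqx}\\
w\,\big[b-b_j+\sigma_j+i(a_k+a_l)\big]&=1+ih_j .\label{eqz}
\end{align}
Multiply by $\bar w$ and separate real and imaginary parts:
\begin{align*}
a_j-a&=ph_j+2q, & (b_k+\sigma_k)+(b_l+\sigma_l)&=2p-qh_j,\\
b-b_j+\sigma_j&=p+qh_j, & a_k+a_l&=ph_j-q .
\end{align*}
Three numbers are determined by their pairwise sums, and $h_k+h_l=-h_j$. So the right
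column is equivalent to $b_j=p+qh_j-\sigma_j$ and $a_j=-\frac q2-ph_j$. The left column
then reads
\[
2ph_j=-a-\tfrac52q,\qquad 2qh_j=b-2p+2\sigma_j .
\]
Summing over $j$ gives $a=-\frac52q$ and $b=2(p-\bs)$, and what remains is
\[
ph_j=0,\qquad qh_j=\sigma_j-\bs .
\]
Since $p^2+q^2=1$, this is solvable if and only if $p(\sigma_j-\bs)=0$ for all $j$, that is,
\begin{equation}\label{crit}
\sigma=(1,1,1)\qquad\text{or}\qquad p=0 .
\end{equation}
The only solution is then $h_j=q(\sigma_j-\bs)$, and these numbers do sum to zero. Thus
\begin{equation}\label{H}
H=-\frac q2\Big(5x_{123}+\sum x_jz_kz_l\Big)+(p-\bs)\Big(2z_{123}+\sum z_jx_kx_l\Big)
+q\sum(\sigma_j-\bs)\,x_jz_je_7 .
\end{equation}

\medbreak\noindent\textbf{Solution a).}
Let $\sigma=(1,1,1)$. The non-zero elements of $\Delta_\sigma$ are the $\psi_{r,s}$.
Since $\Psi$ has phase $1$, the phase of $\psi_{r,s}$ is given by
\[
p=\frac{2rs}{r^2+s^2}=1-\mu,\qquad q=\frac{s^2-r^2}{r^2+s^2}=-2\lambda .
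\]
With $\bs=1$ and $z_j=y_j$, formula \eqref{H} becomes $\frac\kappa2H=T_{r,s}$.

\medbreak\noindent\textbf{Solution b).}
Otherwise $\sigma_j=1$ and $\sigma_k=\sigma_l=-1$ for some $j$, and \eqref{crit} means
$w=\eps i$ with $\eps=\pm1$. The spinor $\chi_j^\eps$ lies in this plane by \eqref{rule}. It
has phase $\eps i$, because $Q\chi_j^\eps=\chi_j^{-\eps}=\eps e_7\chi_j^\eps$. With
$\bs=-\frac13$, $p=0$ and $q=\eps$, formula \eqref{H} becomes $\frac\kappa2H=\Theta_j^\eps$.

\medbreak\noindent\textbf{Completeness and uniqueness.}
The coefficients of $x_{123}$, $x_jy_je_7$ and $y_{123}$ in \eqref{H} are $-\frac52q$,
$q(1-\bs\sigma_j)$ and $2(p-\bs)$. Under \eqref{crit} they determine $q$, $\sigma$ and $p$ in
turn. So different real lines of spinors require different forms $H$.

Now let $\psi$ be any constant solution. By Reduction Theorem \ref{red}, each non-zero
$\psi_\sigma$ is a solution with the same $H$. Hence there is only one such component, and
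$H$ determines its real line. The list is therefore complete, and each connection in it has
only one constant parallel spinor up to scale. (Proposition \ref{const} shows that it has no
non-constant ones.)

\medbreak\noindent\textbf{Types.}
We have $\nabla_X\psi=-\frac\kappa2B_X\psi$, and
$x_j((u+iv)\psi)=(ux_j+vz_j)\psi$ for real $u,v$ by \eqref{z}. So \eqref{Bpsi} is already a
formula for the endomorphism $A$ of Section \ref{types}. By \eqref{crit}, $p\sigma_j=p$ for all
$j$. Thus $-\frac2\kappa A$ kills $e_7$ and acts on each plane $\langle x_j,z_j\rangle$ by the matrix
\[
\begin{pmatrix} q(\sigma_k+\sigma_l)&1-p\\ 2(1-p)&-q\sigma_j\end{pmatrix}.
\]
\begin{itemize}
\item The trace of $-\frac2\kappa A$ is $3q\bs$, and $\bs\neq0$. The $\R$-component vanishes exactly when $q=0$.
\item Its skew part is $\frac{1-p}2\sum x_jz_j$, which equals $\frac{1-p}2\,e_7\hook\varphi_\psi$ by
\eqref{phi}. The $\mathfrak g_2$-component always vanishes, and the $\R^7$-component is non-zero if $p\neq1$.
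\item Its symmetric part has off-diagonal entries $\frac32(1-p)$. The $\sym^2_0\R^7$-component is non-zero if $p\neq1$.
\end{itemize}
If $p=1$, then $q=0$ and $A=0$. In case b) we have $p=0$ and $q=\pm1$. In case a), $q=0$ means
$|r|=|s|$, and $p=1$ means $r=s$. All the stated types follow.
\end{proof}

\begin{NB}
For the family, \eqref{phi} gives $\varphi_\psi=\omega\wedge e_7+p\eta^++q\eta^-$. This is the
form $\varphi_{r,s}$ of \cite{ACF}, up to the constant factor $\frac12(r^2+s^2)$. The isolated spinors are
\begin{align*}
\chi_1^+&=(0,1,0,1,0,0,0,0), & \chi_1^-&=-(1,0,-1,0,0,0,0,0),\\
\chi_2^+&=-(1,0,1,0,0,0,0,0), & \chi_2^-&=-(0,1,0,-1,0,0,0,0),\\
\chi_3^+&=(0,0,0,0,1,0,1,0), & \chi_3^-&=-(0,0,0,0,0,1,0,-1).
\end{align*}
Up to sign, $\chi_1^\eps,\chi_2^\eps,\chi_3^\eps$ are the spinors
$\psi_2^\eps,\psi_1^{-\eps},\psi_3^\eps$ of \cite{ACF}, and
$\Theta_1^\eps,\Theta_2^\eps,\Theta_3^\eps$ are the forms $T_2^\eps,T_1^\eps,T_3^\eps$ there. The
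comparison reveals three misprints in the arXiv version, none of which affects the
statement of the theorem. In $T_1^\eps$ the term $-2e_{135}$ should be $+2e_{135}$; this form
belongs with $\psi_1^{-\eps}$ rather than $\psi_1^\eps$; and in $T_3^\eps$ the first coefficient
$\frac12$ should be $\frac\eps2$.
\end{NB}

\section{Non-constant spinors}\label{nonconst}\noindent
By \eqref{conn}, the connection $\nabla^T$ is left-invariant when $H$ has constant
coefficients. This holds for all the forms in Theorem \ref{main}. For such connections
nothing is lost by considering only constant spinors.

\begin{prop}\label{const}
If $H\in\Lambda^3_{11}$ has constant coefficients, then every $\nabla^T$-parallel spinor field is constant.
\end{prop}

\begin{proof}
For a frame vector $X$ the field $e^fX$ is left-invariant, and the equation reads
$(e^fX)(\psi)=\frac m{10}(B_X-X\hook H)\psi$, with a constant matrix on the right. Left
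translations therefore act on the finite-dimensional space $\mathcal P$ of parallel spinors.
They act orthogonally, since parallel spinors have constant length. A solvable subalgebra
of $\mathfrak{so}(\mathcal P)$ is abelian, so the normal subgroup $[S,S]$ acts trivially. Its
orbits are tangent to the $x_j$ and $y_j$. Hence $x_j(\psi)=y_j(\psi)=0$ for all $\psi\in\mathcal P$.

By Reduction Theorem \ref{red}, each component $\psi_\sigma$ is then parallel in the
directions $x_j,y_j$. It is also parallel along $e_7$, because $e_7\hook H$ preserves
$\Delta_\sigma$. If $\psi_\sigma\neq0$, it has constant length and satisfies \eqref{eqx} at every
point. The right-hand side of \eqref{eqx} is a non-zero constant, and the bracket on the left
is constant. So the phase of $\psi_\sigma$ is constant, and hence so is $\psi_\sigma$.
\end{proof}

\begin{NB}
The classification thus holds as soon as either $\psi$ or $H$ is constant. One of the two
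assumptions is needed. Take $\psi=(\cos\theta+\sin\theta\,e_7)\Psi$, where $\theta$ is any smooth
function of $f$, and put $h_1=h_2=h_3=h$. Equations \eqref{eqx} and \eqref{eqz} can be
solved for the other coefficients whatever $h$ is, with $a_j$ and $b_j$ independent of $j$.
The remaining equation is $e_7(\theta)=\frac32\kappa h$, which simply defines $h$.
\end{NB}

\end{document}
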